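\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ev}{\mathrm{ev}}
\allowdisplaybreaks

\begin{document}

\title{Approaching the Capacity of Private Information Retrieval with Short Queries: Alignment Meets Matching Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how short the queries of a private information retrieval (PIR) scheme can be if its rate is to approach capacity. There are $M$ messages on $N$ replicated, non-colluding databases. The answers pass through wiretap channels of type II, and classical PIR is the case without eavesdropping. Known schemes that approach capacity upload $\Omega(M)$ bits. With sublinear upload, the best known classical rate is $1-2/N$ instead of $1-1/N$, which is zero for two databases. We show that this loss is unnecessary. For every $\gamma>0$, every $N\geq2$ and every eavesdropping profile, an upload of $M^{\gamma}$ bits suffices to come within $M^{-\Omega(1)}$ of capacity. The scheme is linear, has zero error and perfect privacy and security, and uses messages of polynomial size. It follows that capacity can be approached with the upload charged to the rate and with total communication polynomially smaller than $M$. The construction combines a matching vector test with a recursive form of interference alignment. Long messages are essential: for messages of $o(\log M)$ bits, we determine the capacity under the same upload constraint, and find that it is lower by exactly one database's worth of download.
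\end{abstract}

\section{Introduction}

In private information retrieval (PIR), introduced by Chor et al.\ \cite{Chor}, a user fetches one of $M$ messages from $N$ replicated databases, and no single database may learn which one. The user pays for the queries that it uploads and for the answers that it downloads. Two lines of research have studied these costs, with different objectives and largely different tools.

The information-theoretic line maximizes the rate, that is, the message size divided by the download. Shah, Rashmi and Ramchandran \cite{SRR} achieve the rate $1-1/N$. Sun and Jafar \cite{SJ} determine the capacity, which tends to $1-1/N$ as $M$ grows. Banawan and Ulukus \cite{BU} add an eavesdropper who sees a fraction $\mu_n$ of the $n$th answer, following the wiretap channel II model of \cite{OW}. They bound the capacity of this problem, called PIR-WTC-II, and determine it for $M\leq3$. All of these rates leave out the upload, and all of these schemes upload $\Omega(M)$ bits. The rates therefore reflect the true cost only when a single message has many more bits than there are messages. In classical PIR with fixed-length answers of equal size, linear upload is necessary for meeting the finite-$M$ capacity exactly \cite{SJLDC}; see also \cite{TSC}.

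The computer science line minimizes the total communication for one-bit messages. Matching vector schemes reduce it to $M^{o(1)}$, with three databases \cite{Yek,Efr} and with two \cite{DG}. A recent preprint \cite{QP} reaches $2^{O((\log\log M)^2)}$. The rates of these schemes are low. With two databases, the download per retrieved bit grows with $M$, so the rate tends to zero.

The closest earlier work is by Fosli, Ishai, Kolobov and Wootters \cite{FIKW}, who consider both costs. For each integer $d<N$ they obtain the rate $1-d/N$ with upload $O(M^{1/d})$. They also obtain the rate $1-1/\Theta(\sqrt N)$ with upload $M^{o(1)}$. To our knowledge, no scheme with upload $o(M)$ has exceeded $1-2/N$ by a constant. In particular, no two-database scheme has had both constant rate and sublinear upload. This leaves two questions. Can capacity be approached with short queries? Does the answer depend on the message size?

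In this paper, we answer both questions affirmatively, for classical PIR and for PIR-WTC-II with arbitrary eavesdropping ratios. For every $\gamma>0$, we approach the unrestricted capacity with upload $M^\gamma$ and messages of polynomial size. For messages of $o(\log M)$ bits, we determine the capacity with upload $M^\gamma$, $0<\gamma<1$, and show that it is strictly smaller. Without eavesdropping, the two values are $1-1/N$ and $1-2/N$.

A short query cannot cancel all undesired symbols. In our scheme it cancels most of them by a test in characteristic 2, and the rest align in a small subspace in characteristic 3. This division of work between two primes comes from \cite{BBR,Gro,DG}; see also \cite{ABL}. We add two steps. The first retrieves many symbols at once by using all monomials up to a high degree, in the spirit of the interference alignment of Cadambe and Jafar \cite{CJ}. It raises the rate to a positive constant. The second is a recursive tensor construction that raises this constant to capacity while keeping the queries short.

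\section{System Model}

We use the model of \cite{BU} and also keep track of the query size. Each of $N\geq2$ non-colluding databases stores the messages $W_{1:M}$, which are independent and uniform on $\F_q^L$. Entropies are in $q$-ary units. The \emph{message size} is $B=L\log_2q$ bits. A scheme may choose $q$ and $L$.

To retrieve $W_\theta$, the user draws queries $Q_{1:N}^{[\theta]}$ independently of the messages. The $n$th query lies in a finite set $\mathcal{Q}_n$, and the \emph{upload} is
\begin{align}
U=\sum_{n=1}^N\log_2|\mathcal{Q}_n|.
\end{align}
The answer $A_n^{[\theta]}\in\F_q^{t_n}$ is a fixed function of $(Q_n^{[\theta]},W_{1:M},\mathcal{G}_n)$. The local random variables $\mathcal{G}_n$ are independent of each other, of the queries and of the messages. Privacy requires
\begin{align}\label{privacy}
(Q_n^{[\theta]},A_n^{[\theta]},W_{1:M})\sim(Q_n^{[1]},A_n^{[1]},W_{1:M})\qquad\text{for all }n,\theta.
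\end{align}

The eavesdropping ratios $\bmu=(\mu_1,\ldots,\mu_N)$ are ordered so that $0\leq\mu_1\leq\cdots\leq\mu_N<1$. The eavesdropper sees all queries, together with any $\lceil\mu_nt_n\rceil$ symbols $Z_n^{[\theta]}$ of the $n$th answer. For every $\theta$ and every choice of positions, security requires
\begin{align}\label{security}
I(W_{1:M};Z_{1:N}^{[\theta]},Q_{1:N}^{[\theta]})=0.
\end{align}
A scheme has \emph{error parameter} $\lambda$ if
\begin{align}\label{reliability}
H(W_\theta|Q_{1:N}^{[\theta]},A_{1:N}^{[\theta]})\leq\lambda L\qquad\text{for all }\theta.
\end{align}
Its rate is $R=L/t$, where $t=\sum_nt_n$.

We fix $N$ and $\bmu$ and let $M$ grow. Under given constraints on $U$ and $B$, a rate $R_0$ is achievable if there are schemes for all large $M$ that meet the constraints and have $\lambda\to0$ and $\liminf R\geq R_0$. The rate zero is achievable by convention. The \emph{asymptotic capacity} is the supremum of the achievable rates.

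\section{Main Results and Discussions}

The results are stated in terms of two quantities,
\begin{align}\label{Ck}
C_k(\bmu)=\max_{k\leq n\leq N}\ \frac{n-k}{\sum_{i=1}^n\frac{1}{1-\mu_i}},\qquad k=1,2.
\end{align}
For classical PIR, $C_1(\mathbf{0})=1-1/N$ and $C_2(\mathbf{0})=1-2/N$. We begin with bounds that hold for all schemes, linear or not.

\begin{theorem}[Upper bounds]\label{ThmUpper}
Every scheme satisfies
\begin{align}\label{upper1}
(1-\lambda)R\leq C_1(\bmu)+\frac1M.
\end{align}
Moreover, if $(1-\lambda)R\geq C_2(\bmu)+\Delta$ for some $\Delta>0$, then
\begin{align}\label{upper2}
U+1\geq\frac{\Delta^2}{25}\,M\,2^{-(4+2/\Delta)B}.
\end{align}
\end{theorem}

Theorem~\ref{ThmUpper} is proved in Section~\ref{converse}.

\begin{remark}
Inequality \eqref{upper1} is a simple case of the converse method of \cite{BU}, and we prove it only for completeness. Inequality \eqref{upper2} applies the lower bound technique for two-query locally decodable codes \cite{KdW,WdW} to a pair of databases.
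\end{remark}

The next theorem is the main result of the paper.

\begin{theorem}[Lower bound]\label{ThmMain}
For every $\gamma>0$ there are $\kappa,\zeta>0$, depending only on $\gamma$, with the following property. For every $N\geq2$, every $\bmu$ and all sufficiently large $M$, there is a zero-error linear scheme that satisfies \eqref{privacy} and \eqref{security} and has
\begin{align}
U\leq M^\gamma,\qquad B\leq M^\kappa,\qquad R\geq C_1(\bmu)-M^{-\zeta}.
\end{align}
\end{theorem}

The proof, in Sections~\ref{general}--\ref{construction}, is self-contained.

\begin{remark}
For $N=2$ and $\bmu=\mathbf{0}$, each database receives at most $M^\gamma$ bits and returns $(1+o(1))B$ bits. The list of answers to all possible queries is a perfectly smooth two-query locally decodable code. It has at most $2^{M^\gamma}$ code symbols, each only $1+o(1)$ times as long as a source symbol. At the exactly optimal symbol size, $2^M$ code symbols are necessary \cite{SJLDC}.
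\end{remark}

\begin{remark}
By \eqref{upper1}, the rate in Theorem~\ref{ThmMain} is within $M^{-\zeta}+1/M$ of the finite-$M$ capacity defined in \cite{BU}. We do not determine that capacity exactly. Our result is asymptotic, and the constants in the construction are far too large for practical use.
\end{remark}

For short messages, \eqref{upper2} limits the rate to $C_2(\bmu)$. This limit can also be approached with very short queries.

\begin{theorem}[Lower bound for short messages]\label{ThmShort}
For every $N\geq3$, every $\bmu$ and every $\Delta>0$, there are zero-error linear schemes that satisfy \eqref{privacy} and \eqref{security} and have
\begin{align}
U\leq2^{(\log\log M)^{O(1)}},\qquad B=O(1),\qquad R\geq C_2(\bmu)-\Delta.
\end{align}
\end{theorem}

The proof is in Section~\ref{short}. It is the only place where we use a result of \cite{QP}. For $\bmu=\mathbf{0}$, the same rate was known with upload $O(\sqrt M)$ \cite{FIKW}.

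\begin{corollary}[Capacity with short queries]\label{CorCap}
Let $0<\gamma<1$. Under the constraint $U\leq M^\gamma$, the asymptotic capacity is $C_1(\bmu)$, the same as with unlimited upload. Under the additional constraint $B=o(\log M)$, it is $C_2(\bmu)$. Both statements remain true with the constraint $U=M^{o(1)}$ in place of $U\leq M^\gamma$.
\end{corollary}

The corollary follows directly from the three theorems. For its last sentence, let $\gamma$ decrease to zero sufficiently slowly in Theorem~\ref{ThmMain}. Finally, we charge the upload to the rate.

\begin{corollary}[Capacity with sublinear total communication]\label{CorTotal}
There is an absolute constant $\delta>0$ such that, for every $\alpha\geq1-\delta$, every $N\geq2$ and every $\bmu$, there are zero-error private and secure schemes with $B=M^{\alpha+o(1)}$ and
\begin{align}
\frac{B}{U+t\log_2q}\longrightarrow C_1(\bmu).
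\end{align}
\end{corollary}

The proof is in Section~\ref{total}. When $\alpha<1$, this ratio tends to zero for every scheme with linear upload.

\section{Converse Proof}\label{converse}

We first bound from below what a set of databases must reveal about the desired message. We then bound from above what one database, or two databases with short queries, can reveal. For $S\subseteq\{1,\ldots,N\}$, define
\begin{align}
J_S=\frac1M\sum_{\theta=1}^MI(W_\theta;A_S^{[\theta]}|Q_S^{[\theta]}).
\end{align}

\begin{lemma}[Removing $k$ databases]\label{LemRemove}
For $k\in\{1,2\}$, there is a set $S$ of $k$ databases such that $(1-\lambda)L\leq J_S+C_k(\bmu)\,t$.
\end{lemma}

\begin{Proof}
Fix $\theta$, drop the superscripts, and write $Q=Q_{1:N}$, $W=W_{1:M}$ and $d_n=(1-\mu_n)t_n$. The answers are independent given $(Q,W)$. Hence, for $n\notin S'$,
\begin{align}
I(W;A_n|Q,A_{S'})\leq I(W;A_n|Q)\stackrel{\eqref{security}}{=}I(W;A_n|Q,Z_n)\leq d_n.
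\end{align}
The law of $(W,A_S)$ given $Q$ depends only on $Q_S$. Thus \eqref{reliability} and the chain rule give
\begin{align}\label{cut}
(1-\lambda)L\leq I(W_\theta;A_{1:N}|Q)\leq I(W_\theta;A_S|Q_S)+\sum_{n\notin S}d_n.
\end{align}
Let $S$ index the $k$ largest $d_n$, and let $n(x)=|\{n:d_n>x\}|$. By \eqref{Ck} and the ordering of the $\mu_n$,
\begin{align}
\sum_{n\notin S}d_n=\int_0^\infty(n(x)-k)^+dx\leq C_k(\bmu)\int_0^\infty\sum_{n:\,d_n>x}\frac{1}{1-\mu_n}\,dx=C_k(\bmu)\,t.
\end{align}
Averaging \eqref{cut} over $\theta$ completes the proof.
\end{Proof}

The next lemma is a form of the bounds in \cite{KdW,WdW} that allows random answers. We use the matrix concentration proof of those bounds, as in \cite{AGKM}.

\begin{lemma}[Two databases with short queries]\label{LemPair}
If $|S|=2$, then $J_S\leq5\,q^{2L+t}\sqrt{(U+1)/M}$.
\end{lemma}

\begin{Proof}
Write $S=\{1,2\}$. Let $p_\theta(x,y)$ be the joint law of the two queries. By \eqref{privacy}, its marginals $\pi_1,\pi_2$ do not depend on $\theta$. We discard queries of probability zero.

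Fix a message value $w$ and answer values $a_1,a_2$. Put
\begin{align}
\xi_\theta=\one[W_\theta=w]-q^{-L},\qquad\phi_n(x)=\Pr(A_n=a_n|Q_n=x,W_{1:M}).
\end{align}
Let $c_\theta(x,y)=\E[\xi_\theta\phi_1(x)\phi_2(y)]$, and define the matrices
\begin{align}
\Gamma_\theta(x,y)=\mathrm{sign}(c_\theta(x,y))\,\frac{p_\theta(x,y)}{\sqrt{\pi_1(x)\pi_2(y)}}.
\end{align}
By the Cauchy--Schwarz inequality, each $\Gamma_\theta$ has operator norm at most 1. The vectors $(\sqrt{\pi_n(x)}\,\phi_n(x))_x$ have Euclidean norm at most 1. Therefore
\begin{align}\label{matrix}
\sum_\theta\sum_{x,y}p_\theta(x,y)|c_\theta(x,y)|\leq\E\Big\|\sum_\theta\xi_\theta\Gamma_\theta\Big\|\leq2\sqrt{2M\ln(|\mathcal{Q}_1|+|\mathcal{Q}_2|)}\leq3\sqrt{M(U+1)}.
\end{align}
The second step symmetrizes the independent, centered variables $\xi_\theta\in[-1,1]$ and applies \cite[Theorem~4.1.1]{Tropp}. By that theorem, a randomly signed sum of $M$ matrices of size $m_1\times m_2$ and norm at most 1 has expected norm at most $\sqrt{2M\ln(m_1+m_2)}$.

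Let $P_\theta$ be the posterior law of $W_\theta$ given $(Q_S,A_S)$, and let $P_0$ be the uniform law. Summing \eqref{matrix} over $w,a_1,a_2$ gives
\begin{align}
\frac1M\sum_\theta\E\|P_\theta-P_0\|_1\leq3\,q^{L+t}\sqrt{(U+1)/M}.
\end{align}
In $q$-ary units, the divergence of $P_\theta$ from $P_0$ is at most $\chi^2(P_\theta,P_0)/\ln q\leq\frac32q^L\|P_\theta-P_0\|_1$. Its expectation is $I(W_\theta;A_S|Q_S)$, and the lemma follows.
\end{Proof}

We can now prove Theorem~\ref{ThmUpper}. By \eqref{privacy} and the independence of the messages,
\begin{align}
J_{\{n\}}=\frac1M\sum_\theta I(W_\theta;A_n^{[1]}|Q_n^{[1]})\leq\frac1MI(W_{1:M};A_n^{[1]}|Q_n^{[1]})\leq\frac tM.
\end{align}
Lemma~\ref{LemRemove} with $k=1$ then gives \eqref{upper1}. If $(1-\lambda)R\geq C_2(\bmu)+\Delta$, then $1\leq t\leq L/\Delta$. Lemma~\ref{LemRemove} with $k=2$ and Lemma~\ref{LemPair} give
\begin{align}
\Delta\leq\Delta t\leq J_S\leq5\cdot2^{(2+1/\Delta)B}\sqrt{(U+1)/M},
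\end{align}
which is \eqref{upper2}.

\section{Achievable Scheme}

Each stored symbol is assigned a binary test and a direction in the answer space. When two answers are subtracted, every symbol whose test rejects $\theta$ cancels. The directions of the remaining undesired symbols lie in a subspace, which the user projects out. We first show this mechanism in a small case.

\subsection{Motivating Example: $M=32$ Messages, $N=2$ Databases}

Let $\bmu=\mathbf{0}$. Index the messages by $j\in\{0,1\}^5$, and let $W_j$ consist of five symbols $W_{j,a}\in\F_3$. Write $\dist$ for Hamming distance. Let $x_{j,a}$ be $j$ with its $a$th bit flipped, and define the test
\begin{align}
f_{j,a}(\theta)=\one[\theta_a=j_a]\cdot\one[\dist(\theta,j)\text{ is even}].
\end{align}
Over $\F_2$, every test is a linear combination of the functions $1,\theta_1,\ldots,\theta_5$ and their products with $\theta_1+\cdots+\theta_5$. Hence the 160 tests span a space $\mathcal{B}$ of dimension at most 12.

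The user sends a uniformly random linear functional $z$ on $\mathcal{B}$ to one database. It sends $z+\ev_\theta$ to the other, where $\ev_\theta(f)=f(\theta)$. Each query is uniform and has at most 12 bits. For each of the 26 multilinear monomials $g$ of degree at most 3, a database with query $z$ returns
\begin{align}
\sum_{j,a}(-1)^{z(f_{j,a})}\,g(x_{j,a})\,W_{j,a}.
\end{align}
In the difference of the two answers, only the symbols with $f_{j,a}(\theta)=1$ remain, with known nonzero coefficients. By linearity, the user knows this difference for every polynomial $g$ of degree at most 3. To decode $W_{\theta,i}$, it takes
\begin{align}
g(x)=\big(1-(\dist(x,\theta)-1)^2\big)\cdot\one[x_i\neq\theta_i].
\end{align}
A remaining symbol with $j\neq\theta$ has $\dist(x_{j,a},\theta)\in\{3,5\}$, so the first factor vanishes modulo 3. Among the five desired symbols, the second factor selects $W_{\theta,i}$.

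Treating each symbol separately with quadratic polynomials would take $5\cdot16=80$ answer symbols instead of 26. The example is too small to be efficient, but this saving grows with the number of flipped bits.

\subsection{General Achievable Scheme}\label{general}

\begin{definition}
An \emph{alignment design} on a finite index set $\mathcal{I}$ consists of a vector space $V$ over $\F_3$, subspaces $K_\theta\subseteq V$ for $\theta\in\mathcal{I}$, a linear space $\mathcal{B}$ of functions $\mathcal{I}\to\F_2$, and pairs $(v_{j,a},f_{j,a})\in V\times\mathcal{B}$ for $j\in\mathcal{I}$ and $1\leq a\leq\ell$, such that:
\begin{enumerate}
\item[(A1)] $f_{j,a}(j)=1$;
\item[(A2)] if $\theta\neq j$ and $f_{j,a}(\theta)=1$, then $v_{j,a}\in K_\theta$;
\item[(A3)] $v_{j,1},\ldots,v_{j,\ell}$ are linearly independent modulo $K_j$.
\end{enumerate}
Its \emph{dimension} is $D=\dim V$, its \emph{width} is $u=\dim\mathcal{B}$, and its \emph{loss} is $\epsilon=1-\ell/D$.
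\end{definition}

Deleting indices or pairs preserves (A1)--(A3). So does enlarging $K_j$ to a complement of the span of $v_{j,1},\ldots,v_{j,\ell}$. We may therefore assume $\dim K_j=\epsilon D$ in any given design. The \emph{trivial design} has $V=\F_3$, $K_j=0$, $v_{j,1}=1$ and $f_{j,1}(\theta)=\one[\theta=j]$. It has loss 0 and width $|\mathcal{I}|$.

Given a design on $\{1,\ldots,M\}$ and a number of repetitions $\nu$, the scheme runs as follows. The layering across databases is that of \cite{SRR,FIKW}, and the encryption is that of \cite{OW,BU}.

\begin{enumerate}
\item \emph{Choice of databases:} Let $n^*\geq2$ attain the maximum in $C_1(\bmu)$. Only databases $1,\ldots,n^*$ are contacted. For these, set $t_n=\lceil\nu D/(1-\mu_n)\rceil$. Let $q$ be the least power of 3 exceeding all $t_n$, and extend the scalars of $V$ to $\F_q$.

\item \emph{Splitting of messages:} Each message has $L=(n^*-1)\nu\ell$ symbols $W_{j,i,s,a}$, with layer $i<n^*$, repetition $s\leq\nu$ and position $a\leq\ell$.

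\item \emph{Queries:} The user draws independent uniform linear functionals $z_1,\ldots,z_{n^*-1}$ on $\mathcal{B}$. Database $n$ receives $z_{n,i}=z_i+\one[n=i]\,\ev_\theta$ for all $i<n^*$.

\item \emph{Unencrypted answers:} For each $s\leq\nu$, database $n$ computes
\begin{align}
X_{n,s}=\sum_{i<n^*}\sum_{j,a}(-1)^{z_{n,i}(f_{j,a})}\,W_{j,i,s,a}\,v_{j,a}\in\F_q^D.
\end{align}

\item \emph{Encryption:} Database $n$ pads these $\nu D$ symbols with zeros to length $t_n$. It adds a private, uniformly random codeword of a $(t_n,t_n-\nu D)$ Reed--Solomon code and returns the result.
\end{enumerate}

\subsection{Decodability, Privacy, Security, and Achievable Rate}\label{analysis}

\paragraph{Decodability:} The last $t_n-\nu D$ symbols of the $n$th answer determine the random codeword, so the user recovers every $X_{n,s}$. The queries to databases $n^*$ and $i<n^*$ differ only in layer $i$. Hence
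\begin{align}
X_{n^*,s}-X_{i,s}&=2\sum_{(j,a):\,f_{j,a}(\theta)=1}(-1)^{z_i(f_{j,a})}\,W_{j,i,s,a}\,v_{j,a}\\
&\equiv2\sum_{a=1}^\ell(-1)^{z_i(f_{\theta,a})}\,W_{\theta,i,s,a}\,v_{\theta,a}\pmod{K_\theta},
\end{align}
where the second line uses (A1) and (A2). The user knows the signs, and $2\neq0$ in $\F_q$. By (A3), it recovers all symbols of $W_\theta$.

\paragraph{Privacy:} For every $\theta$, each contacted database receives $n^*-1$ independent uniform functionals. This gives \eqref{privacy}.

\paragraph{Security:} The integer $t_n-\nu D$ is at least $\mu_nt_n$. Any $\lceil\mu_nt_n\rceil$ symbols of the random codeword are therefore jointly uniform. The codewords are independent across databases, so $Z_{1:N}$ is uniform given the messages and the queries. This gives \eqref{security}.

\paragraph{Achievable Rate:} Since $t_n\leq(\nu D+1)/(1-\mu_n)$, we have
\begin{align}\label{performance}
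R\geq C_1(\bmu)\Big(1-\epsilon-\frac1{\nu D}\Big),\qquad U\leq N^2u,\qquad B=O\big(\nu D\log(2\nu D)\big).
\end{align}

\subsection{Construction of the Alignment Designs}\label{construction}

By \eqref{performance}, we need designs with both small width and small loss. The first lemma extends the example. It achieves small width with a ratio $\ell/D$ that does not decay with the number of indices.

We use a standard fact, which also underlies \cite{BBR}. If $m$ is a power of a prime $p$, then any $\F_p$-valued function of $(y_1+\cdots+y_b)\bmod m$ is a polynomial of degree less than $m$ on $\{0,1\}^b$. Indeed, by Lucas' theorem the functions $w\mapsto\binom wi\bmod p$, $0\leq i<m$, have period $m$. They form a triangular basis for the functions of that period. At $w=y_1+\cdots+y_b$, they are the elementary symmetric polynomials.

\begin{lemma}[Seed design]\label{LemSeed}
For every $\beta>0$ there is an integer $c\geq5$ such that, for all sufficiently large $b$, there is a design on $\{0,1\}^b$ with
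\begin{align}
u\leq2^{\beta b},\qquad D\leq2^b,\qquad\frac2c\leq\frac\ell D\leq\frac4c.
\end{align}
\end{lemma}

\begin{Proof}
Choose $\rho\in(0,1/8)$ with $h(3\rho)\leq\beta$, where $h$ is the binary entropy function. Fix a power $m_3$ of 3 with $m_3>1/\rho$, and put $d=m_3-1$. These constants do not depend on $b$. Let $r=\lfloor\rho b\rfloor$, and let $m_2$ be the power of 2 in $[\rho b,2\rho b)$. Then $m_2m_3>b$.

Let $\mathcal{P}_e$ be the space of polynomial functions $\{0,1\}^b\to\F_3$ of degree at most $e$. By the fact above,
\begin{align}
g_\theta(x)=\one[\dist(x,\theta)\equiv r\bmod m_3]
\end{align}
belongs to $\mathcal{P}_d$. Let $V$ be the dual space of $\mathcal{P}_{r+d}$, and let $K_\theta\subseteq V$ be the annihilator of $g_\theta\mathcal{P}_r$. Let $\mathcal{B}$ be the space of polynomial functions $\{0,1\}^b\to\F_2$ of degree at most $3\rho b$. Then $u\leq2^{h(3\rho)b}\leq2^{\beta b}$.

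The pairs of index $j$ are labeled by the $r$-subsets $a$ of $\{1,\ldots,b\}$. Let $x_{j,a}$ be $j$ with the bits in $a$ flipped, and let $v_{j,a}\in V$ be evaluation at $x_{j,a}$. Define
\begin{align}
f_{j,a}(\theta)=\one[\theta_i=j_i\text{ for all }i\in a]\cdot\one[\dist(\theta,j)\equiv0\bmod m_2].
\end{align}
This test has degree at most $r+m_2-1\leq3\rho b$ over $\F_2$, and it satisfies (A1).

For (A2), suppose that $f_{j,a}(\theta)=1$ and $\theta\neq j$. Then $\dist(\theta,j)$ is a positive multiple of $m_2$ below $m_2m_3$, so it is not divisible by $m_3$. Since $\theta$ and $j$ agree on $a$, we have $\dist(x_{j,a},\theta)=r+\dist(j,\theta)$. Thus $g_\theta(x_{j,a})=0$, and $v_{j,a}\in K_\theta$.

For (A3), consider $g_j(x)\prod_{i\in a}\one[x_i\neq j_i]$, which lies in $g_j\mathcal{P}_r$. It equals 1 at $x_{j,a}$ and 0 at $x_{j,a'}$ for $a'\neq a$. Hence the $v_{j,a}$ are independent modulo $K_j$.

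Finally, $r+d\leq b/4$ for large $b$, and $\binom b{i+1}/\binom bi\leq1/\rho$ for $i\geq r$. Therefore
\begin{align}
D=\sum_{i\leq r+d}\binom bi\leq\frac32\binom b{r+d}\leq\frac32\,\rho^{-d}\binom br.
\end{align}
With $c=\lceil3\rho^{-d}\rceil$, each index has $\binom br\geq2D/c$ pairs. Keep $\ell=\lceil2D/c\rceil$ of them. For large $b$ we have $D\geq c$, so $\ell\leq4D/c$.
\end{Proof}

The next lemma splits an index into blocks and uses one copy of the seed per block. A typical tensor direction can check about a $1/c$ fraction of the index with the seed tests. The rest of the index is passed to a smaller design. The large loss of the seed does not carry over to the result.

\begin{lemma}[Amplification]\label{LemAmp}
Fix a seed from Lemma~\ref{LemSeed}, with parameters $\beta,c,b$. Let $k\geq1$ and $T=ck$. Suppose that there is a design on $M'=2^{T+b(T-k)}$ indices with dimension $D'$, width $u'$ and loss $\epsilon'$. Then there is a design on $2^{bT}$ indices with
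\begin{align}\label{amp}
D\leq2^{bT}D',\qquad u\leq2^{T+5\beta bk}u',\qquad\epsilon\leq4e^{-2k/c}+2^{T+1}\epsilon',
\end{align}
provided that the last bound is less than 1.
\end{lemma}

\begin{Proof}
We mark the objects of the seed with a 0 and those of the given design with a prime. The new indices are the strings $j=(j_1,\ldots,j_T)$ of blocks $j_s\in\{0,1\}^b$.

\emph{Bases.} For each block value $i$, fix a basis of $V_0$ that consists of the $\ell_0$ seed vectors of $i$, called \emph{active}, and a basis of $K^0_i$. The products $x=x_1\otimes\cdots\otimes x_T$, with $x_s$ in the basis for $j_s$, form a basis $\mathcal{E}_j$ of $V_0^{\otimes T}$. For $x\in\mathcal{E}_j$, let $G(x)$ be the set of positions of its active factors.

Call $G\subseteq\{1,\ldots,T\}$ \emph{typical} if $k\leq|G|\leq5k$. For uniform $x\in\mathcal{E}_j$, the size $|G(x)|$ is binomial with $T$ trials and mean in $[2k,4k]$. By Hoeffding's inequality, $G(x)$ fails to be typical with probability at most $\tau=2e^{-2k/c}$. Define
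\begin{align}
F_\theta=\mathrm{span}\{x\in\mathcal{E}_\theta:|G(x)|<k\},
\end{align}
so that $\dim F_\theta\leq\tau D_0^T$. Expanding a product in the basis $\mathcal{E}_\theta$ shows that
\begin{align}\label{filtration}
y_1\otimes\cdots\otimes y_T\in F_\theta\quad\text{whenever}\quad|\{s:y_s\notin K^0_{\theta_s}\}|<k.
\end{align}

\emph{Shorter indices.} Fix a typical $G$. A string of $|G|$ blocks agrees in at least $k$ blocks with at most $2^T2^{b(|G|-k)}$ strings, itself included. Greedy coloring with this many colors ensures that distinct strings of the same color agree in fewer than $k$ blocks. Let $\pi_G(j)$ consist of the blocks of $j$ outside $G$ and the color of $(j_s)_{s\in G}$. This map takes at most $M'$ values, which we identify with distinct indices of the given design.

\emph{The design.} Let $V=V_0^{\otimes T}\otimes V'$, so that $D=D_0^TD'$, and put
\begin{align}\label{kernel}
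K_\theta=F_\theta\otimes V'+\sum_{G\text{ typical}}V_0^{\otimes T}\otimes K'_{\pi_G(\theta)}.
\end{align}
Then $\dim K_\theta\leq(\tau+2^T\epsilon')D$. For each $x\in\mathcal{E}_j$ with typical $G=G(x)$, and each $a\leq\ell'$, form the candidate pair
\begin{align}\label{candidate}
v=x\otimes v'_{\pi_G(j),a},\qquad f(\theta)=f'_{\pi_G(j),a}(\pi_G(\theta))\prod_{s\in G}f^0_s(\theta_s),
\end{align}
where $f^0_s$ is the seed test of index $j_s$ paired with the active vector $x_s$. Let $\mathcal{B}$ be the span of all these tests. For fixed $G$, the tests of all indices $j$ lie in the span of the products of basis functions of the $|G|+1$ factor spaces. There are $u_0^{|G|}u'\leq2^{5\beta bk}u'$ such products. Summing over $G$ gives the bound on $u$.

\emph{Verification.} Every candidate satisfies (A1). For (A2), suppose that $f(\theta)=1$ and $\theta\neq j$, so that every factor of $f$ in \eqref{candidate} equals 1. If $\pi_G(\theta)\neq\pi_G(j)$, then $v'_{\pi_G(j),a}\in K'_{\pi_G(\theta)}$ by (A2) for the given design, and hence $v\in K_\theta$.

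Suppose instead that $\pi_G(\theta)=\pi_G(j)$. For $s\notin G$ we have $\theta_s=j_s$, so $x_s\in K^0_{j_s}=K^0_{\theta_s}$. For $s\in G$ with $\theta_s\neq j_s$, property (A2) of the seed gives $x_s\in K^0_{\theta_s}$. The strings $(\theta_s)_{s\in G}$ and $(j_s)_{s\in G}$ are distinct and have the same color, so fewer than $k$ positions remain. By \eqref{filtration}, $x\in F_\theta$, and again $v\in K_\theta$.

For (A3), the candidate vectors of index $j$ are linearly independent in $V$: the vectors $x$ belong to one basis, and for each $x$ the second factors are independent. There are at least $(1-\tau)(1-\epsilon')D$ candidates. Their images in $V/K_j$ thus span a space of dimension at least
\begin{align}
(1-\tau)(1-\epsilon')D-(\tau+2^T\epsilon')D\geq(1-2\tau-2^{T+1}\epsilon')D.
\end{align}
For each $j$, keep $\ell=\lceil(1-2\tau-2^{T+1}\epsilon')D\rceil$ candidates that are independent modulo $K_j$. This gives (A3) and the bound on $\epsilon$.
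\end{Proof}

The factor $2^T$ in \eqref{amp} is harmless when the blocks are long. Since $c$ does not depend on $b$, we can lengthen the blocks at each level of the recursion and still shorten the index by the same fraction.

\begin{lemma}[Induction lemma]\label{LemDesign}
For every $\gamma_0\in(0,1)$ there are $\kappa_0\geq1$, $\zeta_0>0$ and designs on $M$ indices, for all $M$, with
\begin{align}
u=O(M^{\gamma_0}),\qquad D=O(M^{\kappa_0}),\qquad\epsilon=O(M^{-\zeta_0}).
\end{align}
\end{lemma}

\begin{Proof}
Let $\beta=\gamma_0/13$, and take $c$ from Lemma~\ref{LemSeed}. Call $\sigma>0$ \emph{attainable} if, for some $\zeta>0$, there are designs for all $M$ with $u=O(M^\sigma)$, $D=O(M^{2c})$ and $\epsilon=O(M^{-\zeta})$. The trivial design shows that 1 is attainable. We claim that if $\sigma$ is attainable, then so is
\begin{align}\label{recursion}
\sigma^+=\Big(1-\frac1{2c}\Big)\sigma+\frac{6\beta}c.
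\end{align}

Let $\zeta$ be the loss exponent for $\sigma$. Fix a constant $b\geq\max\{c/\beta,4/\zeta\}$ that is large enough for Lemma~\ref{LemSeed}. In particular, $b\geq2c$. Given a large $M$, put $k=\lceil(\log_2M)/(bc)\rceil$, $T=ck$ and $\tilde M=2^{bT}$. Then $M\leq\tilde M\leq2^{bc}M$, and the number $M'$ in Lemma~\ref{LemAmp} satisfies
\begin{align}
\tilde M^{1/2}\leq M'=\tilde M^{1-1/c+1/b}\leq\tilde M^{1-1/(2c)}.
\end{align}
Applying that lemma to the assumed design on $M'$ indices gives
\begin{align}
D&=O\big(\tilde M\cdot\tilde M^{2c-1}\big)=O(M^{2c}),\\
u&=O\big(\tilde M^{1/b+5\beta/c+(1-1/(2c))\sigma}\big)=O(M^{\sigma^+}),\\
\epsilon&=O\big(e^{-2k/c}+\tilde M^{1/b-\zeta/2}\big)=O\big(M^{-1/(bc^2)}+M^{-\zeta/4}\big).
\end{align}
The loss bound is below 1 for large $M$, as required. Delete the surplus indices, and use the trivial design for the finitely many remaining $M$. This proves the claim.

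Starting from $\sigma=1$, the iterates of \eqref{recursion} converge to $12\beta<\gamma_0$. Finitely many steps therefore prove the lemma, with $\kappa_0=2c$.
\end{Proof}

To prove Theorem~\ref{ThmMain}, we may assume $\gamma<1$. Apply Lemma~\ref{LemDesign} with $\gamma_0=\gamma/2$, and run the scheme of Section~\ref{general} with $\nu=M$. By \eqref{performance}, the theorem holds with $\kappa=\kappa_0+2$ and $\zeta=\frac12\min\{\zeta_0,1\}$.

\begin{remark}
For alignment designs, the loss cannot decay faster than polynomially. If $u<M$, then some $\ev_j$ is a sum of at most $u$ other functionals $\ev_\theta$. By (A1) and (A2), each $v_{j,a}$ lies in one of the corresponding spaces $K_\theta$. Hence $\ell\leq u(D-\ell)$, that is, $\epsilon\geq1/(u+1)$.
\end{remark}

\subsection{Sublinear Total Communication}\label{total}

We prove Corollary~\ref{CorTotal}. Take $\kappa_0$ from Lemma~\ref{LemDesign} with $\gamma_0=1/2$, and put $\delta=1/(5\kappa_0)$. Divide the $M$ indices into $\lceil M/m\rceil$ groups of size at most $m=\lceil M^{1/(2\kappa_0)}\rceil$. Use the same design on $m$ indices in every group, with the same space $V$, and extend each test by zero outside its group. Properties (A1)--(A3) are preserved, and
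\begin{align}
D=O(M^{1/2}),\qquad u=O\big(M^{1-1/(4\kappa_0)}\big),\qquad\epsilon=o(1).
\end{align}
For $\alpha\geq1-\delta$, run the scheme with $\nu=\lceil M^\alpha/D\rceil$. Then $B=\Theta(M^\alpha\log M)$. By \eqref{performance}, $U=o(B)$ and $R\geq C_1(\bmu)-o(1)$. Together with \eqref{upper1}, this proves the corollary.

\subsection{Achievable Rate for Short Messages}\label{short}

We prove Theorem~\ref{ThmShort} using the three-server distributed point function of \cite[Theorem~27]{QP}, in the following form. Fix a prime $p$. For every finite set $\mathcal{X}$, there are functions $E_1,E_2,E_3$ with values in $\F_p$ and a randomized map from $\theta\in\mathcal{X}$ to keys $(k_1,k_2,k_3)$ of $2^{O((\log\log|\mathcal{X}|)^2)}$ bits each. The law of each single key does not depend on $\theta$, and
\begin{align}\label{dpf}
E_1(k_1,x)+E_2(k_2,x)+E_3(k_3,x)=\one[x=\theta]\qquad\text{for all }x\in\mathcal{X}.
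\end{align}

Let $n^*\geq3$ attain the maximum in $C_2(\bmu)$, let $q\geq n^*$ be a power of $p$, and let $\mathcal{C}\subseteq\F_q^{n^*}$ be a Reed--Solomon code of dimension 2. The next lemma places all interference in $\mathcal{C}$. Its induction is the player emulation technique of Hirt and Maurer \cite{HM}.

\begin{lemma}[Aligned point functions]\label{LemDPF}
Let $\mathbf{d}\in\F_q^{n^*}$ and $S\subseteq\{1,\ldots,n^*\}$. For every finite set $\mathcal{X}$, a point $\theta\in\mathcal{X}$ can be encoded in $n^*$ queries of $2^{(\log\log|\mathcal{X}|)^{O(1)}}$ bits with two properties. For $n\in S$, the law of the $n$th query does not depend on $\theta$. For every $n$, the $n$th query determines a function $y_n:\mathcal{X}\to\F_q$, and
\begin{align}\label{aligned}
(y_1(x),\ldots,y_{n^*}(x))\in\one[x=\theta]\,\mathbf{d}+\mathcal{C}\qquad\text{for all }x\in\mathcal{X}.
\end{align}
\end{lemma}

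\begin{Proof}
We use induction on $|S|$. If $|S|\leq2$, choose $\mathbf{d}'\in\mathbf{d}+\mathcal{C}$ that vanishes on $S$. Send $\theta$ to the databases outside $S$, send nothing to those in $S$, and set $y_n(x)=d'_n\one[x=\theta]$.

Otherwise, choose distinct $n_1,n_2,n_3\in S$ and generate keys as in \eqref{dpf}. Let $\mathcal{K}$ be the set of bit strings of the key length. For $a=1,2,3$, apply the induction hypothesis to $S\setminus\{n_a\}$ and the point $k_a\in\mathcal{K}$, with independent randomness. This gives functions $y_n^{(a)}$ on $\mathcal{K}$. Set
\begin{align}
y_n(x)=\sum_{a=1}^3\sum_{k\in\mathcal{K}}y_n^{(a)}(k)\,E_a(k,x).
\end{align}
Modulo $\mathcal{C}$, the vector $(y_n(x))_n$ equals $\sum_aE_a(k_a,x)\,\mathbf{d}$, which gives \eqref{aligned}. Given the keys, the law of the query to any database in $S$ depends on at most one key, so privacy holds. The length bound is preserved because $\log\log|\mathcal{K}|=O((\log\log|\mathcal{X}|)^2)$ and the induction has at most $N$ steps.
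\end{Proof}

Choose vectors $\mathbf{d}_1,\ldots,\mathbf{d}_{n^*-2}$ that are independent modulo $\mathcal{C}$. Apply Lemma~\ref{LemDPF} independently to each $\mathbf{d}_i$, with $S=\{1,\ldots,n^*\}$ and $\mathcal{X}=\{1,\ldots,M\}$, to obtain functions $y_{n,i}$. For each of $\nu$ repetitions $s$, database $n$ computes the single symbol $\sum_{i,j}y_{n,i}(j)W_{j,i,s}$. Modulo $\mathcal{C}$, the vector of these symbols is $\sum_iW_{\theta,i,s}\mathbf{d}_i$, so the user can decode.

Encrypt as in Section~\ref{general}, with $t_n=\lceil\nu/(1-\mu_n)\rceil$ and $q\geq\max_nt_n$. The rate is at least $C_2(\bmu)\nu/(\nu+1)$. A constant $\nu\geq1/\Delta$ gives Theorem~\ref{ThmShort}.

\section{Conclusion}

We determined the asymptotic capacity of PIR, with or without a type II wiretapper, when the upload is limited to $M^\gamma$ bits for any $\gamma>0$. With messages of polynomial size, it equals the capacity with unlimited upload. With messages of $o(\log M)$ bits and $\gamma<1$, the numerator $n-1$ in the capacity formula becomes $n-2$. Two questions remain open. The first is how large the messages must be for the transition between these values to occur. The second is whether Theorem~\ref{ThmMain} extends to colluding databases.

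\end{document}
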